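# Completeness for lenses and open games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hedges's coherence theorem shows that isomorphic string diagrams denote equal open games and equal lenses. We determine exactly the signatures for which the converse holds. We also prove coherence and completeness, for all signatures, for the calculus in which computations may copy and discard. A single valuation by two-player win–lose games detects every unprovable equation, and counting pure Nash equilibria also suffices. When computations are uninterpreted, deciding validity is polynomial-time equivalent to graph isomorphism.

## 1. Introduction

### Previous results

A *teleological signature* $\Sigma$ consists of object symbols and morphism symbols, some of the latter marked *dualisable*. Domains and codomains are words in the *letters* $x,x^*$, where $x$ is an object symbol. Hedges [5] proved that diagrams over $\Sigma$, up to isomorphism, form the free teleological category $\mathcal D_t(\Sigma)$. In particular, every valuation of $\Sigma$ in the category $\mathbf{Game}$ of open games, or in the category $\mathbf{Lens}$ of lenses, extends to a functor on $\mathcal D_t(\Sigma)$.

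Riley [8] showed that the optic construction freely adds counits to a symmetric monoidal category. Over a cartesian base this presents lenses by generators and relations, without additional non-dualisable generators. Further calculi and characterisations of optics are due to Boisseau [1], Román [9], Boisseau, Nester and Román [2], and Wilson and Chiribella [11].

These results do not say whether the axioms give *all* equations valid for open games. Indeed, [5] states that "there is no expectation that the diagrammatic language of open games is complete in any useful sense". Completeness theorems for linear models of other calculi were proved by Hasegawa, Hofmann and Plotkin [4], Selinger [10] and Kissinger [6]. I know of none for open games.

One obstacle is that equality in $\mathbf{Game}$ allows an arbitrary bijection of strategy profiles, and so forgets the players. For example, the prisoner's dilemma equals a one-player game [3].

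### New results

Section 2 defines a calculus built from computations, counits and game variables. The computations come from a many-sorted algebraic theory $\mathbb T$. We assume throughout that **either $\mathbb T$ has no equations, or every sort has a closed term**. Each expression has a finite *net*, which records the terms received by each game variable and by the boundary. A model of $\mathbb T$ is *faithful* if it satisfies only the provable equations.

**Theorem A (coherence and completeness).** For every faithful model $\mathbb M$ there is a valuation $w_{\mathbb M}$ of the game variables by two-player games with payoffs in $\{0,1\}$ such that the following are equivalent for all expressions $A,A'$ of the same type.

- **(a)** $A=A'$ is provable.
- **(b)** The nets of $A$ and $A'$ are isomorphic.
- **(c)** $A$ and $A'$ are equal in $\mathbf{Game}$ for every model and valuation.
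- **(d)** $A$ and $A'$ are equal under the single valuation $w_{\mathbb M}$.
- **(e)** After closing both ends with fresh game variables, $A$ and $A'$ have the same number of pure Nash equilibria, for every model and every valuation by win–lose games with finite strategy sets.

Moreover, every net is the net of an expression.

For Hedges's own diagrams, let $\mathcal K$ be $\mathbf{Game}$ or $\mathbf{Lens}$. Call the following generators *passive*:

- the dualisable symbols and their duals;
- the counits $a\otimes a^*\to I$ of letters $a$;
- if $\mathcal K=\mathbf{Lens}$, also the non-dualisable symbols.

The *inhabited* letters form the least set that contains the outputs of a passive generator whenever it contains all its inputs.

**Theorem B (exact converse of Hedges's theorem).** The following are equivalent.

1. Diagrams over $\Sigma$ with equal values under all valuations in $\mathcal K$ are isomorphic.
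2. Some single valuation induces a faithful functor $\mathcal D_t(\Sigma)\to\mathcal K$.
3. Every passive generator whose inputs are all inhabited has exactly one output.

For every $\Sigma$, whether or not these conditions hold, two diagrams have equal values under all valuations in $\mathcal K$ if and only if their nets (Section 6) are isomorphic. It suffices to test valuations in which all sets are finite.

For example, condition 3 holds for $\mathbf{Game}$ whenever all dualisable symbols have nonempty domain and codomain. This covers the three games in Figure 1 of [5]. For those signatures it fails for $\mathbf{Lens}$, because of the symbol $I\to X\otimes\mathbb R^*$.

**Corollary C.** If $\mathbb T$ has no equations, deciding validity in $\mathbf{Game}$ is polynomial-time equivalent to graph isomorphism. Validity in $\mathbf{Lens}$ of an equation between teleological diagrams is decidable in polynomial time.

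When there are no game variables, (a)⇔(b) is a case of Riley's theorem. As in [4, 10], completeness concerns equations valid for all values of the variables. We do not axiomatise special properties of particular games, such as the invariance of a decision under monotone changes of utility mentioned in [5].

## 2. Definitions

### 2.1 Open games

We follow [3, 5], and suppress the associativity and unit bijections of products. Objects are pairs of nonempty sets. An open game $G:(X,S)\to(Y,R)$ consists of a set $\Theta$ of strategy profiles, functions
$$\mathbf P:\Theta\times X\to Y,\qquad \mathbf C:\Theta\times X\times R\to S,$$
and best-response sets $\mathbf B(x,k)(\sigma)\subseteq\Theta$ for $x\in X$, $k:Y\to R$ and $\sigma\in\Theta$. Two games are equal in $\mathbf{Game}$ if a bijection of profiles preserves $\mathbf P,\mathbf C,\mathbf B$.

The composite $H\circ G$ has profiles $(\sigma,\tau)$. With $y=\mathbf P_G(\sigma,x)$, its play is $\mathbf P_H(\tau,y)$, its coplay is $\mathbf C_G(\sigma,x,\mathbf C_H(\tau,y,r))$, and its best responses are
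$$\mathbf B_G(x,k')(\sigma)\times\mathbf B_H(y,k)(\tau),\qquad k'(z)=\mathbf C_H(\tau,z,k(\mathbf P_H(\tau,z))).$$

The tensor product acts componentwise. Each factor's continuation is obtained from $k$ by fixing the other factor's play and projecting. The unit is $I=(1,1)$. A *pure Nash equilibrium* of a game $I\to I$ is a profile that is a best response to itself.

A lens is a pair of functions $X\to Y$ (view) and $X\times R\to S$ (update). Lenses embed faithfully as the games with one profile, which is always a best response. A *decision* $I\to(T,\mathbb R)$ has profiles $T$, plays its profile, and has best responses $\arg\max k$.

### 2.2 The calculus

Let $\mathcal C$ be the syntactic category of $\mathbb T$. Its objects are words of sorts, its morphisms are tuples of terms modulo provable equality, and its product is concatenation.

Our assumption on $\mathbb T$ has two consequences.

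- Provable equality is unaffected by unused variables.
- Each term has a *support*, a least set of variables with which it can be written.

Both are clear if there are no equations. Otherwise, substitute closed terms for the unwanted variables. In particular, if $t=t'$, substituting for the variables absent from $t$ expresses $t$ using only variables common to $t$ and $t'$.

Models have nonempty carriers. The term model on countably many variables of each sort is faithful. So is $\{0,1\}$ for Boolean algebra. So is any family of nonempty sets, for the theory of all finitary functions between them and all true equations.

Let $\Gamma$ be a set of *game variables* $G:(X_G,S_G)\to(Y_G,R_G)$, typed by words of sorts. *Expressions* are built by $\circ$ and $\otimes$ from:

- game variables;
- *computations* $[f,g]:(X,S)\to(Y,R)$, for $f:X\to Y$ and $g:R\to S$ in $\mathcal C$;
- *counits* $\varepsilon_X:(X,X)\to I$.

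The axioms are those of a strict symmetric monoidal category, with identities and symmetries the evident computations, together with
$$[f',g']\circ[f,g]=[f'f,gg'],\qquad [f,g]\otimes[f',g']=[f\times f',g\times g'],$$
$$\varepsilon_1=1_I,\qquad \varepsilon_{XY}=\varepsilon_X\otimes\varepsilon_Y,\qquad \varepsilon_Y\circ[f,1]=\varepsilon_X\circ[1,f].$$
The last equation is the *counit law*.

A model, together with a *valuation* of $\Gamma$ by open games, gives every expression a value. Here $[f,g]$ is the lens with view $f$ and update $(x,r)\mapsto g(r)$, and $\varepsilon_X$ has update $x\mapsto x$. The axioms hold in $\mathbf{Game}$ [3, 5]. Thus **(a) implies (c), and (c) implies (d) and (e)**.

### 2.3 Nets

A *net* of type $(X,S)\to(Y,R)$ has a finite set $V$ of nodes labelled by game variables. Write $X_v,S_v,Y_v,R_v$ for the types at $v$. Take disjoint tuples of variables $x:X$, $r:R$, $y_v:Y_v$ and $s_v:S_v$. The net specifies tuples of terms, modulo $\mathbb T$,
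$$a_v(x,y):X_v,\qquad b_v(x,y,r,s):R_v,\qquad c(x,y):Y,\qquad d(x,y,r,s):S.$$

It must admit a *schedule*. This is a linear order on $V$ in which $u<v$ whenever the support of $a_v$ meets $y_u$, or the support of $b_u$ meets $s_v$. The schedule is not part of the data.

An *isomorphism* of nets is a label-preserving bijection of nodes under which corresponding terms are equal after renaming the variables accordingly.

The net of an expression is defined inductively.

- $[f,g]$ has no nodes, $c=f(x)$ and $d=g(r)$.
- $\varepsilon_X$ has no nodes, and $d=x$.
- $G$ has one node $v$, with $a_v=x$, $b_v=r$, $c=y_v$ and $d=s_v$.
- For $A\otimes A'$, juxtapose the nets.
- For $A'\circ A$, substitute $c$ for $x$ in the net of $A'$. Then substitute the resulting $d'$ for $r$ in the net of $A$. Keep all nodes, and take the resulting $c'$ and $d$ as boundary terms.

In the last two cases, a schedule for $A$ followed by a schedule for $A'$ is a schedule.

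### 2.4 Boxes

A *box* of type $(X,S)\to(Y,R)$ has finitely many players with nonempty move sets $T_i$. Writing $T=\prod_iT_i$, it has functions
$$\eta:T\to Y,\qquad\theta:T\to S,\qquad u_i:T\times X\times R\to\{0,1\}.$$
For each $i$ we require that either $\eta$ is independent of the $i$th move, or $u_i$ is independent of its argument in $R$. Player $i$ *wins* if $u_i=1$. Boxes are the win–lose games meant in Theorem A.

A box defines an open game. Tensor $1_{(X,S)}$ with the decisions on the $T_i$, and follow this by the lens with view $\eta(t)$ and update $(\theta(t),(u_i(t,x,r))_i)$. The result has play $\eta(t)$ and coplay $\theta(t)$. By the independence requirement, its best responses are $\beta(t,x,k(\eta(t)))$, where
$$\beta(t,x,r)=\prod_i\ \arg\max_{z\in T_i}u_i(t[i:=z],x,r).$$

**Lemma 1.** Value each game variable by a box. An expression then has profiles $t=(t_v)_{v\in V}$. Put $y_v=\eta(t_v)$ and $s_v=\theta(t_v)$. The play is $c(x,y)$, the coplay is $d(x,y,r,s)$, and
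$$\mathbf B(x,k)(t)=\prod_{v\in V}\beta\bigl(t_v,\ a_v(x,y),\ b_v(x,y,r,s)\bigr),\qquad\text{where } r=k(c(x,y)).$$

*Proof.* Use induction on the expression. The generators are immediate. In a tensor product, each factor's continuation, evaluated at that factor's play, is its component of $r$. In $A'\circ A$, the input to $A'$ is $c$, and the continuation of $A$ evaluated at $c$ is the coplay $d'$. These are the substitutions defining the net. ∎

## 3. One valuation determines the net

We construct $w_{\mathbb M}$ and prove **(d)⇒(b)**. The best responses will encode a product order, from which the individual players can be recovered.

Interpret all types in $\mathbb M$. For $G\in\Gamma$ put
$$T_G=X_G\times R_G\times Y_G\times S_G\times Z_G\times\mathbb Z/3.$$
Choose the nonempty sets $Z_G$ successively so that the $T_G$ have pairwise different cardinalities. If $\Gamma$ is countable and the carriers are finite, all $T_G$ can be taken finite. Well-order each $T_G$, and call its least element $0$.

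For $p\in T_G$, call the first two components its *guess* and the last its *counter*. Let $h(p,x,r)$ be $p$ with the counter increased by $1$ if the guess is $(x,r)$, and by $2$ otherwise. Thus $h(p,x,r)\ne p$ always.

The box $w_{\mathbb M}(G)$ has two players, an *actor* choosing $p\in T_G$ and a *checker* choosing $q\in T_G$.

- The functions $\eta,\theta$ return the $Y_G$ and $S_G$ components of $p$.
- The actor wins if $p\le q$.
- The checker wins if $q\le h(p,x,r)$.

The independence requirement holds, and each player can always win by choosing $0$.

Let $A$ have net $(V,a,b,c,d)$. Give its profile set $\Theta=\prod_v(T_v\times T_v)$ the product order. Fix an input $x$ and a constant continuation $r$. By Lemma 1, the best responses to $\sigma=(p_v,q_v)_v$ form the principal ideal $\{\tau:\tau\le\Phi_{x,r}(\sigma)\}$, where
$$\Phi_{x,r}(\sigma)=\bigl(q_v,\ h(p_v,a_v,b_v)\bigr)_{v\in V}.\tag{1}$$
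The values $a_v,b_v$ do not depend on any counter. So $(p_v)_v\mapsto(h(p_v,a_v,b_v))_v$ translates the counters by amounts depending only on unchanged components. Hence $\Phi_{x,r}$ is a bijection, and *the best-response sets are exactly the principal ideals of $\Theta$*.

Suppose $\phi:\Theta\to\Theta'$ witnesses equality of the values of $A$ and $A'$.

**Step 1: $\phi$ is an order isomorphism.** It induces a bijection between principal ideals, and $\sigma\le\tau$ holds exactly when every principal ideal containing $\tau$ contains $\sigma$. Taking greatest elements of best-response sets now gives
$$\phi\circ\Phi_{x,r}=\Phi'_{x,r}\circ\phi\qquad\text{for all }x,r.\tag{2}$$

**Step 2: $\phi$ only permutes coordinates.** In a finite product of well-ordered sets, each with at least two elements, the atoms correspond to the coordinates. The $i$th coordinate axis consists of the elements lying above no atom other than the $i$th. Every element is the join of its components on the axes.

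Thus $\phi$ matches the axes by order isomorphisms, and is determined by these. Matched axes have equal cardinality, so they belong to the same game variable. A well-ordered set has no nontrivial automorphism, so each of these isomorphisms is the identity of some $T_G$.

**Step 3: the permutation comes from a bijection of nodes.** Apply $\Phi_{x,r}$ to the least profile. By (1), the result is $0$ in exactly the actor coordinates. By (2), $\phi$ therefore sends actors to actors and checkers to checkers, through label-preserving bijections $\pi,\rho:V\to V'$ respectively.

The actor coordinate at $\pi v$ in (2) reads $q_v=q_{\rho^{-1}\pi v}$. This holds for every profile, so $\pi=\rho$. Identify $V$ with $V'$ by this bijection. Then $\phi$ is the identity.

**Step 4: the terms agree.** The checker coordinates of (2) give
$$h(p_v,a_v,b_v)=h(p_v,a'_v,b'_v).$$
Given any values of $x,y,r,s$, choose a profile with these $y,s$ whose guess at $v$ is the value of $(a_v,b_v)$. The left side increases the counter by $1$, so the right side does too. Hence $(a_v,b_v)=(a'_v,b'_v)$ at these values.

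Preservation of play and coplay gives $c=c'$ and $d=d'$ at all values. Since $\mathbb M$ is faithful, all these equations are provable, and the nets are isomorphic. ∎

## 4. Counting equilibria determines the net

We prove **(e)⇒(b)**. The argument adapts Lovász's homomorphism counting [7] and Selinger's construction of an interpretation from a diagram [10].

Closing $A:(X,S)\to(Y,R)$ means forming $G_1\circ A\circ G_0$, with fresh variables $G_0:I\to(X,S)$ and $G_1:(Y,R)\to I$. This adds two uniquely labelled nodes, with
$$y_0=x,\qquad b_0=d,\qquad a_1=c,\qquad s_1=r.$$
So it preserves and reflects isomorphism of nets. Let $N,N'$ be the two closed nets. By symmetry, assume $|V|\ge|V'|$.

Use the term model on a supply of variables that includes those of $N$. For each $U\subseteq V$, value $G$ by the following three-player box.

- The first player chooses a $G$-labelled node of $U$, or an extra move $\bot$. Her payoff is always $0$.
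- On her move $v$, the functions $\eta,\theta$ return the terms $y_v,s_v$. On $\bot$ they return arbitrary fixed values.
- Her move is *correct* at $(x,r)$ if it is a node $v$ and $(x,r)=(a_v,b_v)$.
- The other two players choose bits. If the first move is correct, each wins exactly when choosing $0$. Otherwise they play matching pennies: one wins if the bits agree, and the other wins if they differ.

Matching pennies has no pure equilibrium. By Lemma 1, a profile is therefore an equilibrium exactly when every first player is correct and every bit is $0$.

Call a label-preserving map $\psi:V'\to V$ a *homomorphism* if substituting $y_{\psi w},s_{\psi w}$ for all the $y_w,s_w$ takes each $(a'_w,b'_w)$ to $(a_{\psi w},b_{\psi w})$. The equilibria for $N'$ correspond to the homomorphisms $N'\to N$ with image contained in $U$. The same holds with $N$ in place of $N'$.

By (e), these two counts agree for every $U$. By inclusion–exclusion, there are equally many surjective homomorphisms $N'\to N$ and $N\to N$. The identity is one of the latter, so a surjective homomorphism $N'\to N$ exists. Since $|V|\ge|V'|$, it is bijective, and hence an isomorphism. ∎

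**Remark 2.** If $\mathbb T$ has no equations, finite carriers suffice. Retain the variables of $N$ and all subterms of its terms, and in each sort identify all other terms. This is a congruence because the retained set is closed under subterms. Every correctness test compares a value with retained terms, so its outcome is unchanged.

## 5. Normal forms

We prove **(b)⇒(a)**. We slide computations past holes, as in the theory of optics and combs [2, 8], and then show that the order of the holes is immaterial. The symbol $\pi$ denotes a projection.

For $a:P\to X_G$ and $b:Q\to R_G$, define the *stage*
$$G\{a,b\}=[1,\langle1,b\rangle]\circ(1_{(P,Q)}\otimes G)\circ[\langle1,a\rangle,1]\ :\ (P,QS_G)\to(PY_G,Q).$$
For $c:P\to Y$, define
$$L_c=(\varepsilon_P\otimes1_{(Y,R)})\circ[\langle1,c\rangle,1]\ :\ (P,PR)\to(Y,R).$$
The following equations are provable:
$$G\{a,b\}\circ[f,1]=[f\times1,1]\circ G\{af,b\},\tag{3}$$
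$$[1,g]\circ G\{a,b\}=G\{a,bg\}\circ[1,g\times1],\tag{4}$$
$$1_{(P,Q)}\otimes G=[\pi_P\times1,1]\circ G\{\pi_{X_G},\pi_{R_G}\}\circ[1,\pi_Q\times1],\tag{5}$$
$$(\varepsilon_W\otimes1)\circ[\langle m,c\rangle,1]=L_c\circ[1,m\times1]\qquad(m:P\to W).\tag{6}$$

Equation (3) follows from $\langle1,a\rangle f=(f\times1)\langle1,af\rangle$ and the interchange law, and (4) is the same calculation in the backward component. In (5), the projections have domains $PX_G$ and $QR_G$. Move $\pi_P,\pi_Q$ past $G$ by interchange, and use $\langle\pi_P,\pi_{X_G}\rangle=1$ and $\langle\pi_Q,\pi_{R_G}\rangle=1$. For (6), write $\langle m,c\rangle=(m\times1)\langle1,c\rangle$ and apply the counit law to $m$.

Take a net with schedule $1<\dots<n$ and labels $G_i$. Put
$$P_i=XY_1\cdots Y_i,\qquad Q_i=P_nRS_n\cdots S_{i+1}.$$
Its terms define morphisms $a_i:P_{i-1}\to X_i$, $b_i:Q_i\to R_i$, $c:P_n\to Y$ and $d:Q_0\to S$. Its *normal form* is
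$$L_c\circ G_n\{a_n,b_n\}\circ\cdots\circ G_1\{a_1,b_1\}\circ[1,d].\tag{7}$$
In computing the net of (7), $P_i$ carries $(x,y_1,\dots,y_i)$ and $Q_i$ carries $(x,y,r,s_n,\dots,s_{i+1})$. So we recover the given net. In particular, every net is the net of an expression.

**Lemma 3.** Every expression is provably equal to a normal form.

*Proof.* Every expression equals $(\varepsilon_W\otimes1)\circ K$ for some word $W$ and some counit-free $K$. This is clear for generators. For composites use
$$(\varepsilon_{W'}\otimes1)\circ K'\circ(\varepsilon_W\otimes1)\circ K=(\varepsilon_{WW'}\otimes1)\circ(1\otimes K')\circ K.$$
For tensor products, use a symmetry to bring the two counits together.

By the monoidal axioms, $K$ is a composite of computations and expressions $1\otimes G$. By (5), it is a composite of computations and stages. Split each computation as
$$[f,g]=[f,1]\circ[1,g]=[1,g]\circ[f,1].$$
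Move all forward parts to the output end of $K$ using (3). They combine into some $[\langle m,c\rangle,1]$, to which we apply (6). Then move all backward parts to the input end using (4). The result has the form (7), with the types $P_i,Q_i$ forced by composability. ∎

**Lemma 4.** The normal forms for any two schedules of a net are provably equal.

*Proof.* Schedules are the linear extensions of a finite partial order. Any two are therefore connected, through schedules, by swaps of consecutive nodes.

Consider such a swap, with labels $G,H$. Neither node's $a$-term needs the other's $y$-variables, and neither node's $b$-term needs the other's $s$-variables. The two stages thus have the form on the left below, where $a,a'$ have domain $P$ and $b,b'$ have domain $Q$. We claim
$$H\{a'\pi,b'\}\circ G\{a,b\pi\}=[\tau,1]\circ G\{a\pi,b\}\circ H\{a',b'\pi\}\circ[1,\tau'],\tag{8}$$
where $\tau:PY_HY_G\to PY_GY_H$ and $\tau':QS_GS_H\to QS_HS_G$ are the swaps.

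On the left, the computation $[\langle1,a'\rangle,1]$ acts on the factor $(P,1)$, which bypasses $G$. So it can be moved before $G$. Likewise $[1,\langle1,b\rangle]$ can be moved after $H$. This gives
$$[1,\langle1,b,b'\rangle]\circ(1_{(P,Q)}\otimes G\otimes H)\circ[\langle1,a,a'\rangle,\tau'].$$
The same calculation on the right, followed by naturality of the symmetry, gives the same expression. This proves (8).

Substitute (8) into (7). Move $[\tau,1]$ towards the output using (3). Pass it through $L_c$ using $L_c\circ[m,1]=L_{cm}\circ[1,m\times1]$, an instance of (6). Move the resulting backward permutation, and $[1,\tau']$, to the input using (4). These steps only reorder the argument lists of the terms, and yield the normal form for the swapped schedule. ∎

**Proof of Theorem A.** We have (a)⇒(c)⇒(d)⇒(b) and (c)⇒(e)⇒(b). Suppose (b) holds. By Lemma 3, $A$ and $A'$ are provably equal to normal forms. By (a)⇒(b), these normal forms have isomorphic nets. They are therefore normal forms of one net for two schedules, and Lemma 4 gives (a). ∎

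Consequently, the theorem is insensitive to the choice of equivalence of games. Any equivalence lying between equality in $\mathbf{Game}$ and having equally many pure equilibria in every closing context validates exactly the same equations.

## 6. Hedges's diagrams

### 6.1 Translation into nets

A diagram of [5] is a circuit built from symbols, duals of dualisable symbols, counits and symmetries. A dual is drawn as a reflected node, and a counit as a bend in a wire.

Name each *port* of a node by its position in the domain or codomain of the node's symbol, regardless of reflection. The wires match all ports, including the boundary ports, in pairs $p,\bar p$. An isomorphism of diagrams in the sense of [5] amounts to a label-preserving bijection of nodes that preserves this matching, with port names and boundary fixed.

Form a theory without equations whose sorts are the letters. Translate a word $U$ as the pair $(U,U^*)$, and translate generators as follows.

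- A dualisable $f:U\to W$ becomes $[f^+,f^-]$, for tuples of fresh function symbols $f^+:U\to W$ and $f^-:W^*\to U^*$. Its dual becomes $[f^-,f^+]$.
- The counit of a letter $a$ becomes $\varepsilon_{aa^*}\circ[1,\mathrm{swap}]$.
- For $\mathcal K=\mathbf{Game}$, a non-dualisable symbol becomes a game variable.
- For $\mathcal K=\mathbf{Lens}$, a non-dualisable $f:U\to W$ becomes $L_{f^+}\circ[1,f^-]$, for fresh $f^+:U\to W$ and $f^-:UW^*\to U^*$. This is the lens with view $f^+$ and update $f^-$.

In both categories the dualisable morphisms are exactly the computations [5]. Thus a valuation of $\Sigma$ in $\mathcal K$ is the same as a model of this theory together with a valuation of its game variables.

Define the net of a diagram to be the net of its translation. Theorem A and Remark 2 give the last two assertions of Theorem B. Theorem A(d) gives 1⇒2, and 2⇒1 is immediate.

### 6.2 Necessity: 1⇒3

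Suppose 3 fails. Let $J$ be the set of letters generated using only passive generators with exactly one output. Some passive generator $g$ has all its inputs in $J$ and has $k\ne1$ outputs. Otherwise $J$ would be the set of inhabited letters, and 3 would hold.

Each $a\in J$ is the output of a tree-shaped diagram $I\to a$ of passive generators. Attach such trees to the inputs of $g$. We obtain a connected diagram $D:I\to b_1\otimes\cdots\otimes b_k$ with at least one node. Its value is always a lens out of $I$, which is just a $k$-tuple of elements.

If $k=0$, then $D$ and the empty diagram always have the same value, but are not isomorphic.

If $k\ge2$, swapping the two copies of the first output of $D\otimes D$ does not change its value. It does change whether the first two boundary ports lie in the same connected component. In both cases 1 fails.

### 6.3 Sufficiency: 3⇒1

We reconstruct a diagram from its net.

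Call a node *passive* if its symbol is passive. The boundary ports and the ports of non-passive nodes are *anchors*. For ports of the same passive node, write $p\sim q$ if they lie on opposite sides, or if both are domain ports of a non-dualisable node (allowing $p=q$). This relation is symmetric, and ports on the same side are related to the same ports.

In the computation of the net, each port $p$ *emits* a term $o(p)$ and receives $o(\bar p)$. These two terms have dual sorts. An anchor emits its own variable. Any other port emits
$$o(p)=f_p\bigl((o(\bar q))_{q\sim p}\bigr),\tag{9}$$
where the function symbol $f_p$ determines the node's label and the name of $p$. The terms of the net are those received by the anchors.

A *walk* is a sequence
$$p_0,\bar p_0,p_1,\bar p_1,\dots,p_n,\bar p_n\qquad\text{with }\bar p_{i-1}\sim p_i.$$
The reverse of a walk is a walk. A walk is *anchored* if $p_0$ is an anchor. By (9), the walks from an anchor $p_0$ correspond to the positions in the term $o(\bar p_0)$. Unfolding (9) and reversing walks also gives
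$$\text{some anchored walk ends at }q\iff o(\bar q)\text{ contains a variable}.\tag{10}$$

Assume condition 3 from now on.

**Lemma 5.** If $o(p)$ is a closed term, then its sort is inhabited, and every anchored walk ending at the node of $p$ ends at $p$.

*Proof.* Use induction on the term. The node is passive. The terms $o(\bar q)$ for $q\sim p$ are closed, so their sorts are inhabited.

Suppose $p$ is a domain port of a non-dualisable node. All inputs of its symbol are then inhabited. By 3, it has exactly one output $b$, which is inhabited. The term received at that output is closed and has sort $b^*$, so $b^*$ is inhabited too. The counit of $b$ then contradicts 3.

In every other case, the sorts received opposite $p$ are the inputs of a passive generator, namely the node's symbol or its dual. The outputs of this generator are the sorts emitted on the side of $p$. So the sort of $o(p)$ is inhabited and, by 3, $p$ is alone on its side. Every other port of the node receives a closed term, so (10) finishes the proof. ∎

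By condition 3 for counits, a letter and its dual are never both inhabited. So the two ends of a wire cannot both emit closed terms. By (10), **every wire lies on an anchored walk**. Condition 3 also excludes passive nodes without ports. Hence **every passive node is reached by an anchored walk**.

Now let $D,D'$ have isomorphic nets. Use the isomorphism to identify their non-passive nodes and their anchors. The *itinerary* of a walk lists its ports, recording an anchor as itself and any other port by its name and its node's label.

An anchored walk is determined by its itinerary, and the itineraries that occur can be read from the terms of the net. Thus anchored walks $\omega$ in $D$ correspond bijectively to anchored walks $\omega'$ in $D'$ with the same itinerary.

**Lemma 6.** If anchored walks $\omega_1,\omega_2$ end at the same passive node, then so do $\omega'_1,\omega'_2$.

*Proof.* Let the final ports be $p_1,p_2$. Use induction on the sum of the lengths.

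*Case 1: $p_1\sim p_2$.* Follow $\omega_1$ by the reverse of $\omega_2$. This is a walk $\omega$ between anchors. By comparing itineraries, $\omega'$ begins with $\omega'_1$, and its reverse begins with $\omega'_2$. These two parts exhaust $\omega'$, so they end at the same node. This case does not use the induction hypothesis.

*Case 2: $p_1\not\sim p_2$ and $o(p_1)$ contains a variable.* By (9) and (10), an anchored walk $\omega_3$ ends at some $q\sim p_1$. The ports $p_1,p_2$ lie on the same side, so $q\sim p_2$ too. Apply Case 1 to $\omega_1,\omega_3$ and to $\omega_2,\omega_3$.

*Case 3: $o(p_1)$ is closed.* Lemma 5 gives $p_1=p_2$, so both walks end along the same wire. If $\bar p_1$ is an anchor, both consist of that wire alone. Otherwise delete the last wire from both. By induction, the shortened walks in $D'$ end at the same node. Both then leave it through the port with the same name, so $\omega'_1,\omega'_2$ have the same endpoint. ∎

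By Lemma 6 and its counterpart with $D,D'$ exchanged, sending the final node of $\omega$ to the final node of $\omega'$ defines a label-preserving bijection of passive nodes. Together with the identification of the other nodes, it carries each anchored walk to the corresponding walk. Every wire lies on such a walk, so the bijection preserves the matching of ports. Thus $D\cong D'$, which proves Theorem B. ∎

**Example.** Let $\Sigma$ be countable with no dualisable symbols, and take $\mathcal K=\mathbf{Game}$. No letter is inhabited, so condition 3 holds. The associated theory has no function symbols, so two-element carriers form a faithful model. Hence one valuation embeds all of $\mathcal D_t(\Sigma)$ faithfully in *finite* games whose wires carry one bit in each direction. By contrast, completeness for Hilbert spaces fails when the dimension is restricted to two [10].

## 7. Proof of Corollary C

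Suppose $\mathbb T$ has no equations. Carry out the substitutions of Section 2.3 by sharing terms. This represents the net by an acyclic term graph of polynomial size. Delete unused vertices and merge identical subterms from the leaves upwards.

Add a labelled vertex for each node of the net, with numbered edges to its variables and to the terms it receives. Number the argument edges, and mark the boundary variables and terms by their positions. Two nets are isomorphic exactly when these labelled graphs are isomorphic. By Theorem A, validity reduces to graph isomorphism.

Conversely, take one sort $z$ and two game variables
$$G:I\to(z,1),\qquad H:(zz,1)\to I.$$
Given a directed graph, take one copy of $G$ for each vertex and one copy of $H$ for each edge. Connect them by the computation that feeds $(y_u,y_v)$ to the copy of $H$ for the edge $(u,v)$. Two such expressions have isomorphic nets exactly when the graphs are isomorphic.

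For $\mathbf{Lens}$, the translation in Section 6.1 has no game variables. Isomorphism of nets is then equality of the boundary terms, which merging identical subterms decides in polynomial time. ∎
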